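# Optimizing Quantum Gas Production at the Minimax Cost by a Cascaded Evolutionary Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the laboratory time needed to tune a staged experiment, such as the production of a Bose-Einstein condensate (BEC), to within $\varepsilon$ of its optimum. The stages are unknown nonlinear maps, a run can be stopped after any stage, and all diagnostics are noisy and may drift. We introduce an evolutionary algorithm (EA) in which short runs select a few directions of parameter space, and longer runs mutate the early parameters only along those directions. For a strongly concave fitness of smoothness $\beta>2$, the tuning time scales as $W^2\varepsilon^{-\beta/(\beta-1)}$, where $W$ is given by a shortest path through the diagnostics. A matching lower bound holds for every adaptive optimizer. When the stages pass on at least three state variables, the two bounds agree as $\varepsilon\to0$ up to a factor depending only on $\beta$. The gain over the best possible optimizer that reads only the final fitness can grow as the square of the number of parameters. All results are theoretical.

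**Keywords:** Ultracold Quantum Gases – Bose-Einstein Condensate – Evolutionary Algorithm – Minimax Optimization

## I. Introduction

A quantum gas is prepared in consecutive steps. Atoms are collected in a magneto-optical trap (MOT), transferred to a conservative trap, and evaporated. Each step has many control parameters but hands on a cloud described by a few numbers, such as atom number, temperature and position. A run that ends after an early step is short, and its signal can be much cleaner than that of the condensate.

Lausch *et al.* [1] applied an EA to each step with a separate fitness and used a principal component analysis (PCA) to remove parameters. They shortened their BEC cycle from 8 s to 4 s. Tuning the steps separately is cheap, but need not lead to the optimum of the whole sequence. Tuning all parameters on the final image aims at that optimum, but every trial costs a full cycle. We show how to reach the overall optimum while paying for the early parameters with short runs, and that no method does so substantially faster.

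Later experiments used Gaussian processes and neural networks [2,3], and Bayesian optimization of up to 55 parameters produced a rubidium BEC in 575 ms [4]. Optimizers are compared empirically in [5]. On the theoretical side, the problem is settled when only the final fitness is read. For $d$ parameters, noise $\sigma$, curvature at least $\alpha$ and Hölder constant $L$ of order $\beta>2$, expected error $\varepsilon$ requires, for small $\varepsilon$, of order

$$d^2\sigma^2L^{2/(\beta-1)}(\alpha\varepsilon)^{-\beta/(\beta-1)} \tag{1}$$

runs. The exponent of $\varepsilon$ is due to Polyak and Tsybakov [6], and the upper bound to Akhavan *et al.* [7]. Zhang *et al.* [8] and Loginov *et al.* [9] recently proved that the factor $d^2$ is necessary.

Intermediate outputs are exploited in Bayesian optimization of function networks and cascades [10,11], including partial runs of unequal cost [12]. Regret bounds for noise-free cascades are given in [13]. Mutation in a subspace obtained from surrogate gradients or a PCA appears in [14,15], and multifidelity subspace estimation in [16]. To our knowledge, none of these works determines the optimal cost for noisy diagnostics of unequal price.

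Here we determine that cost and go below (1). The new ingredients are an error bound for nested subspace selection that needs no spectral gap, and a lower bound realized by cascades that pass on only three numbers. The quantity we improve is the guaranteed tuning time. We report no experiment or simulation and claim no new record for the BEC cycle itself.

## II. The Evolutionary Algorithm

*The apparatus:* There are $K$ stages. Stage $k$ has parameters $x_k\in\mathbb R^{d_k}$ with $d_k\ge1$, and $d=\sum_kd_k$. An unknown continuously differentiable map produces the state

$$s_k=f_k(s_{k-1},x_k),\qquad s_0=0 .$$

For $k<K$ the state lies in $\mathbb R^m$. The last state is the scalar fitness. We write $s_k=S_k(x)$ and $F=S_K$, with maximum $F^*=F(x^*)$.

A run with parameters $x$ that is stopped after stage $k$ takes time $t_k>0$ and returns

$$y=S_k(x)+b_k(t)+\xi .$$

Given everything chosen and observed before, the noise $\xi$ has mean zero and covariance at most $\sigma_k^2I$, with $\sigma_k>0$. A missing intermediate diagnostic has $\sigma_k=\infty$. The offset $b_k$ is an unknown deterministic function of the starting time $t$ of the run. It may wander without bound, provided $|b_k(t+t_k)-b_k(t)|\le\sigma_k$.

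Fix $\beta>2$ and $\ell=\lceil\beta\rceil-1$. We make three assumptions, with known constants.

- **(A1) Smoothness.** For each $k$ and each unit vector $e$, the function $G=e\cdot S_k$ satisfies $\|D^\ell G(x)-D^\ell G(x')\|\le L|x-x'|^{\beta-\ell}$ in the multilinear operator norm.
- **(A2) Units.** Let $p_k(x)$ be the gradient of the fitness with respect to $s_k$, with the later parameters held fixed. Then $|p_k(x)|\le1$. Thus $\sigma_k$ is the noise in units of the final fitness. The vectors $p_k$ are unknown.
- **(A3) Single peak.** We have $\alpha I\preceq-\nabla^2F\preceq\Lambda I$ with $\alpha>0$, and the starting point $x=0$ satisfies $F^*-F(0)\le\Delta$.

We set

$$\kappa=\frac\Lambda\alpha,\qquad \mu=\frac{\beta}{\beta-1},\qquad q=\frac2{1+\mu}\in\left(\tfrac23,1\right).$$

The symbols $c_\beta,C_\beta$ denote positive constants that depend only on $\beta$.

*Chains of diagnostics:* The price of diagnostic $k$ is $w_k=\sigma_k\sqrt{t_k}$. A chain is a sequence $0=k_0<k_1<\dots<k_r=K$. Let $E_i$ be the coordinate space of the parameters of stages $k_{i-1}+1,\dots,k_i$. Put $n_1=\dim E_1$ and $n_i=m+\dim E_i$ for $i>1$. Define

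$$W=\min_{\text{chains}}\Big[\sum_{i=1}^r(n_iw_{k_i})^q\Big]^{1/q}. \tag{2}$$

This is a shortest-path problem on $K+1$ vertices. The one-step chain gives $W\le dw_K$. The EA uses a minimizing chain.

*One generation:* We use mirrored mutations [17] and a standard high-order difference formula, as in [8,9]. Let $\nu=\lceil\ell/2\rceil$, and choose $\gamma_1,\dots,\gamma_\nu$ so that

$$\sum_{j=1}^\nu\gamma_j\,[P(j/\nu)-P(-j/\nu)]=P'(0) \tag{3}$$

for every polynomial $P$ of degree at most $\ell$. Even powers cancel, and the odd powers give an invertible Vandermonde system. Put $A=2\sum_j|\gamma_j|$.

Given the parent $x$, set $V_0=\{0\}$ and carry out steps 1–4 for $i=1,\dots,r$.

1. **Mutation.** Draw $T_i$ independent unit vectors $\zeta$ uniformly from $U_i=V_{i-1}\oplus E_i$.
2. **Measurement.** For each $\zeta$ and $j$, run the individuals $x\pm(j/\nu)h_i\zeta$ up to stage $k_i$, one directly after the other. From the results $y_j^\pm$ form $Y=h_i^{-1}\sum_j\gamma_j(y_j^+-y_j^-)$.
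3. **Correlation.** Compute the matrix $\hat J_i=(\dim U_i/T_i)\sum_\zeta Y\zeta^{\mathsf T}$.
4. **Selection.** Let $V_i$ be the row space of $\hat J_i$, that is, the span of its principal axes with nonzero singular value.
5. **Recombination.** After level $r$, put $\hat g=\hat J_r^{\mathsf T}$. The next parent is $x+\hat g/\Lambda$.

Since $\dim V_i\le m$, we have $\dim U_i\le n_i$. The population sizes $T_i$ and radii $h_i$ are fixed in (7) below.

*Nested PCA:* Let $g_i$ be $\nabla F(x)$ with the components of all stages after $k_i$ set to zero. Freeze $p=p_{k_i}(x)$. By the chain rule, $g_i$ is the gradient of $p\cdot S_{k_i}$ at $x$. With $P_U$ the orthogonal projector onto $U$, define

$$e_i=\hat J_i^{\mathsf T}p_{k_i}(x)-P_{U_i}g_i .$$

**Lemma 1.** For every outcome of the measurements, $|\hat g-\nabla F(x)|^2\le\sum_{i=1}^r|e_i|^2$.

*Proof.* Put $D_i=|g_i-\hat J_i^{\mathsf T}p_{k_i}|$, with $g_0=0$ and $D_0=0$. The vector $\hat J_i^{\mathsf T}p_{k_i}$ lies in $V_i\subset U_i$. Hence $\operatorname{dist}(g_i,V_i)\le D_i$, and by Pythagoras

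$$D_i^2=\operatorname{dist}(g_i,U_i)^2+|e_i|^2 .$$

The increment $g_i-g_{i-1}$ lies in $E_i$, which is orthogonal to both $g_{i-1}$ and $V_{i-1}$. Therefore

$$\operatorname{dist}(g_i,U_i)=\operatorname{dist}(g_{i-1},V_{i-1})\le D_{i-1}.$$

Summing over $i$ proves the claim, because $p_K=1$ gives $D_r=|\hat g-\nabla F(x)|$. ∎

The algorithm never estimates $p_k$, and the principal axes need not be accurate. Only the error of $\hat J_i$ along one fixed output direction matters. The next lemma bounds that error and is proved in the Supplementary.

**Lemma 2.** If $T_i\ge n_i$, then, conditionally on the earlier levels,

$$\mathbb E|e_i|^2\le\frac{3n_i}{T_i}|g_i|^2+9A^2L^2h_i^{2\beta-2}+\frac{3A^2n_i^2\sigma_{k_i}^2}{T_ih_i^2}. \tag{4}$$

**Proposition 3.** Put $\Theta=r\sum_in_it_{k_i}$. For any $x$, $\delta>0$ and $\eta\in(0,1]$, steps 1–4 can be run so that

$$\mathbb E|\hat g-\nabla F(x)|^2\le\delta^2+\eta|\nabla F(x)|^2, \tag{5}$$

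in a deterministic time of at most

$$C_\beta\big[W^2L^{2/(\beta-1)}\delta^{-2\mu}+\Theta/\eta\big]. \tag{6}$$

*Proof.* The weights $\pi_i=(n_iw_{k_i}/W)^q$ sum to one. Choose

$$h_i^{2\beta-2}=\frac{\pi_i\delta^2}{18A^2L^2},\qquad T_i=\Big\lceil\frac{3rn_i}\eta+\frac{6A^2n_i^2\sigma_{k_i}^2}{\pi_i\delta^2h_i^2}\Big\rceil . \tag{7}$$

Then (4) gives $\mathbb E|e_i|^2\le\pi_i\delta^2+(\eta/r)|\nabla F(x)|^2$, and Lemma 1 gives (5). The time is

$$2\nu\sum_iT_it_{k_i}\le C_\beta\Big[\frac\Theta\eta+L^{2/(\beta-1)}\delta^{-2\mu}\sum_i(n_iw_{k_i})^2\pi_i^{-\mu}\Big].$$

Since $(n_iw_{k_i})^2=W^2\pi_i^{1+\mu}$, the last sum equals $W^2$. ∎

## III. Application of the EA to BEC Production

Call a procedure successful if, on every apparatus of Section II, it returns $\hat x$ with $F^*-F(\hat x)\le\varepsilon$ with probability at least $3/4$. It may be randomized and may choose all parameters and stopping stages adaptively. Let $\tau^*(\varepsilon)$ be the infimum of the time budgets of successful procedures, and put

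$$Q(\varepsilon)=W^2L^{2/(\beta-1)}(\alpha\varepsilon)^{-\beta/(\beta-1)} .$$

**Theorem.**

(a) For every $\varepsilon\le\Delta$, the EA succeeds within time $C_\beta\kappa\,[Q(\varepsilon)+\Theta\ln(4\Delta/\varepsilon)]$.

(b) With one final Newton step, it succeeds within time $(C_\beta+o(1))\,Q(\varepsilon)$ as $\varepsilon\to0$.

(c) If $m\ge3$ and $\kappa\ge3$, then $\tau^*(\varepsilon)\ge c_\beta Q(\varepsilon)$ for all $\varepsilon\le\varepsilon_0(\alpha,\beta,L,\Delta)$. This holds even for Gaussian noise without drift. For $m\le2$ it holds with a constant that also depends on $K$.

For $m\ge3$ and $\kappa\ge3$, parts (b) and (c) fix the asymptotic tuning time up to a factor independent of $K$, $m$, $d_k$, $t_k$, $\sigma_k$, $L$, $\alpha$ and $\kappa$. We prove (a) and (c) here, and (b) in the Supplementary.

### (i) Time taken by the EA

Write $g=\nabla F(x)$. By (A3),

$$F(x+\hat g/\Lambda)\ge F(x)+\frac{|g|^2-|\hat g-g|^2}{2\Lambda},\qquad |g|^2\ge2\alpha\,(F^*-F(x)).$$

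Put $\varepsilon_n=\Delta(1-\frac1{4\kappa})^n$. In generation $n$, apply Proposition 3 with $\eta=1/2$ and $\delta^2=\alpha\varepsilon_n/2$. The expected deficit $G_n=\mathbb E[F^*-F(x^{(n)})]$ then obeys

$$G_{n+1}\le\Big(1-\frac1{2\kappa}\Big)G_n+\frac{\varepsilon_n}{4\kappa},$$

so $G_n\le\varepsilon_n$ by induction. Stop at the first $n$ with $\varepsilon_n\le\varepsilon/4$. Markov's inequality gives success with probability at least $3/4$.

At most $5\kappa\ln(4\Delta/\varepsilon)$ generations are run. Over these, the geometric series $\sum\varepsilon_n^{-\mu}$ is at most $4\kappa(4/\varepsilon)^\mu$. Summing (6) proves (a). ∎

### (ii) Time needed by any optimizer

Following [8,9], we hide signs in a radially localized linear function and apply Assouad's method [18]. The additional difficulty is that this function must be assembled stage by stage through an $m$-dimensional state, while the optimizer can inspect every stage.

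*Hidden signs.* Take disjoint blocks $\mathcal B_i$ of $N_i$ parameters, with weights $v_i>0$ specified below. Put

$$Z=\Big[\sum_i(N_iv_i)^q\Big]^{1/q},\qquad \pi_i=(N_iv_i/Z)^q,\qquad \delta^2=180\alpha\varepsilon .$$

For a sign vector $\omega$, let $\theta_i=a_i\omega_{\mathcal B_i}/\sqrt{N_i}$ with $a_i=\delta\sqrt{\pi_i}$. Define

$$F_\omega(x)=-\alpha|x|^2+\sum_i\psi_i(x_{\mathcal B_i}),\qquad \psi_i(y)=(\theta_i\cdot y)\,e^{-|y|^2/h_i^2}. \tag{8}$$

To choose $h_i$, consider $\Psi(y)=(e\cdot y)e^{-|y|^2}$ with $|e|\le1$. On a line $y_0+tv$ with $|v|=1$ and $y_0\perp v$, it equals

$$(e\cdot y_0+t\,e\cdot v)\,e^{-|y_0|^2}e^{-t^2}.$$

Its directional derivatives of each order are therefore bounded independently of the dimension. By polarization, so are the multilinear norms. Hence one constant $M=M(\beta)$ bounds $|\nabla\Psi|$, $\|\nabla^2\Psi\|$ and the $(\beta-\ell)$-Hölder constant of $D^\ell\Psi$.

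Set $c_0=L/(2M)$ and define $h_i$ by $a_i=c_0h_i^{\beta-1}$. By scaling, $\psi_i$ has gradient at most $Ma_i$, Hessian at most $Lh_i^{\beta-2}/2$, and Hölder constant at most $L/2$. A sum of such functions of disjoint variables obeys the same Hessian and Hölder bounds. For the latter, use $\sum_i|v_{\mathcal B_i}|^\ell\le|v|^\ell$.

Because $a_i\le\delta$, we can choose $\varepsilon_0(\alpha,\beta,L,\Delta)$ so that

$$Lh_i^{\beta-2}\le2\alpha,\qquad Ma_i\le\tfrac12,\qquad a_ih_i\le1,\qquad \delta^2\le2\alpha\Delta .$$

Then $\alpha I\preceq-\nabla^2F_\omega\preceq3\alpha I$ and $|\nabla F_\omega(0)|=\delta$, so (A3) holds.

*Family I.* Let $\bar w_k=\min_{j\ge k}w_j$, which is nondecreasing in $k$. For $i\ge0$ put $v_i=2^{-i-1}w_K$. Block $i$ consists of the parameters of all stages with $v_i<\bar w_k\le2v_i$. These stages are consecutive. Empty blocks are omitted.

The state is $(2z,2u,\rho,0,\dots,0)$. A stage $k$ in block $i$, with its part $\theta^{(k)}$ of $\theta_i$, performs

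$$\rho'=\rho+\frac{|x_k|^2}{h_i^2},\qquad u'=u\,e^{-|x_k|^2/h_i^2}+(\theta^{(k)}\!\cdot x_k)\,e^{-\rho'},\qquad z'=z-\alpha|x_k|^2 .$$

The last stage of a block then adds $u'$ to $z'$ and resets $u'$ and $\rho'$ to zero. Stage $K$ outputs the resulting $z'$. By induction, $u$ is $\psi_i$ with the parameters of later stages set to zero. The output is therefore (8).

Each projection $e\cdot S_k$ is a quadratic plus functions $\psi_i$ of disjoint variables, with coefficients of modulus at most 2. Quadratics have constant $D^\ell$, so (A1) holds.

For (A2), let $y'$ be the parameters of the current block that are still to come, and $\theta'$ their coefficients. The fitness depends on the state through

$$z+u\,e^{-|y'|^2/h_i^2}+(\theta'\cdot y')\,e^{-\rho-|y'|^2/h_i^2}.$$

Its derivatives with respect to $2z$, $2u$ and $\rho\ge0$ have moduli at most $\frac12$, $\frac12$ and $\frac12a_ih_i$. This gives (A2).

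Say that diagnostic $k$ *sees* block $i$ if $S_k$ depends on $\theta_i$. In that case $k$ is not earlier than the first stage of the block, so $w_k>v_i$. The $v_i$ differ by factors of at least two, and hence

$$\sum_{i\text{ seen by }k}v_i^2\le\tfrac43w_k^2 . \tag{9}$$

*Family II.* There is one block, made of the first $N=\min(m-1,d)$ parameters, with $v=w_K$. The state holds $2z$, where $z$ accumulates $-\alpha|x_k|^2$, together with copies of the block parameters met so far. Only stage $K$ adds $\psi$. Assumption (A1) holds as before, and (A2) follows from $|\nabla\psi|\le\frac12$. Only diagnostic $K$ sees the block, so (9) holds.

*Information.* Take independent Gaussian noise of covariance $\sigma_k^2I$ and no drift. Fix a procedure with time budget $\tau$. Let $\mathbb P_\omega$ be the law of its record, and let $\omega^j$ be $\omega$ with sign $j$ flipped.

If diagnostic $k$ sees block $i$, let $y$ be the block parameters of stages up to $k$. A flip changes one component of $S_k$, by at most $4a_iN_i^{-1/2}|y_j|e^{-|y|^2/h_i^2}$. Thus, for every $x$,

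$$\sum_{j\in\mathcal B_i}|S_k^\omega(x)-S_k^{\omega^j}(x)|^2\le\frac{16a_i^2}{N_i}|y|^2e^{-2|y|^2/h_i^2}\le\frac{3a_i^2h_i^2}{N_i}. \tag{10}$$

By the chain rule, the Kullback-Leibler divergence $\mathrm{KL}(\mathbb P_\omega\|\mathbb P_{\omega^j})$ is the expected sum over runs of $|S_k^\omega-S_k^{\omega^j}|^2/(2\sigma_k^2)$. This includes adaptive choices of $k$ and $x$. Let $\mathcal K$ be the average, over uniform $\omega$, of

$$\sum_i\frac{\pi_i}{N_i}\sum_{j\in\mathcal B_i}\mathrm{KL}(\mathbb P_\omega\|\mathbb P_{\omega^j}).$$

Our choices give $\pi_ia_i^2h_i^2/N_i^2=c_0^{-2/(\beta-1)}\delta^{2\mu}v_i^2/Z^2$. Combining (9), (10) and $w_k^2/\sigma_k^2=t_k$, we obtain

$$\mathcal K\le\frac{2\delta^{2\mu}}{c_0^{2/(\beta-1)}Z^2}\;\mathbb E\sum_{\text{runs}}t_k\le\frac{2\delta^{2\mu}\,\tau}{c_0^{2/(\beta-1)}Z^2}. \tag{11}$$

*Loss.* By symmetry and uniqueness, the maximizer in block $i$ is $\lambda_i\theta_i$ for a scalar $\lambda_i$. Its value exceeds the value at zero, so $\lambda_i>0$. The gradient at zero is $\theta_i$ and is $3\alpha$-Lipschitz, so $\lambda_i\ge1/(3\alpha)$. Strong concavity now gives

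$$F_\omega^*-F_\omega(\hat x)\ge\frac{\delta^2}{18\alpha}\,\mathcal H=10\varepsilon\,\mathcal H,\qquad \mathcal H=\sum_i\frac{\pi_i}{N_i}\sum_{j\in\mathcal B_i}\mathbf 1\{\omega_j\hat x_j\le0\}\in[0,1]. \tag{12}$$

The error probabilities for sign $j$ under $\omega$ and $\omega^j$ sum to at least one minus the total variation distance of the two laws. Pinsker's and Jensen's inequalities yield

$$\mathbb E\mathcal H\ge\tfrac12\big(1-\sqrt{\mathcal K/2}\big).$$

If $\mathcal K\le2/25$, then $\mathbb E\mathcal H\ge2/5$, and so $\mathcal H>1/10$ with probability at least $1/3$. By (12), the procedure then fails for some $\omega$. Success therefore requires $\mathcal K>2/25$, and (11) gives

$$\tau\ge c_\beta Z^2L^{2/(\beta-1)}(\alpha\varepsilon)^{-\mu}. \tag{13}$$

*Comparison with $W$.* Denote the values of $Z$ in the two families by $Z_{\rm I}$ and $Z_{\rm II}$. The last stage $k$ of block $i$ in Family I has $k=K$ or $\bar w_{k+1}>\bar w_k$. In both cases $w_k=\bar w_k\le2v_i$. Using these stages as a chain in (2), and $2/3<q<1$, we find

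$$W^q\le\sum_i\big(2v_i(N_i+m)\big)^q\le2Z_{\rm I}^q+3(mw_K)^q. \tag{14}$$

If $d<m-1$, then $W\le dw_K=Z_{\rm II}$. Otherwise $mw_K\le\frac32Z_{\rm II}$, and (14) gives $W\le19\max(Z_{\rm I},Z_{\rm II})$. With (13), this proves (c) for $m\ge3$.

For $m\le2$, use as the only block the stage $k$ that maximizes $d_k\bar w_k$, with $v=\bar w_k$. The state is $2z$, and stage $k$ adds $\psi$ to $z$. Assumptions (A1)–(A3) and the bounds (9) and (10) hold as before, so (13) holds with $Z=d_k\bar w_k$. Inequality (14) is purely numerical and gives $W^q\le(2K+6)Z^q$. ∎

### (iii) Consequences for the cooling sequence

*Reading only the final image.* This is the case $\sigma_k=\infty$ for $k<K$, where $W=dw_K$. Part (c) then shows that the barrier (1) holds within our class of cascades. The EA lowers its leading term by the factor $(dw_K/W)^2$, up to constants.

For two stages with $d_1w_1\le(m+d_2)w_2$, this factor is at least

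$$\frac{d^2}{8(m+d_2)^2}.$$

In this regime the leading cost does not grow with the number of early parameters.

As an arithmetic illustration, take $d=70$, roughly the size of the setup in [1], with $m=\beta=3$. Assume 7 evaporation parameters, and assume that the diagnostic before evaporation has price $w_K/10$. Then $q=4/5$ and

$$W\le(6.3^{4/5}+10^{4/5})^{5/4}w_K<19.3\,w_K,$$

so $Q$ falls by a factor of more than 13. This compares the two cost formulas for assumed prices and is not a measured speed-up.

*Tuning each step separately.* Take Family II with $K,m\ge2$ and a fixed $\delta$. No diagnostic before the last depends on $\omega$. Any rule that fixes the first stage from such diagnostics gets the first sign wrong with probability at least $1/2$. By (12), its mean deficit is at least $\delta^2/(36\alpha N)$, however long it measures. No choice of intermediate fitness removes this floor.

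*Nondestructive diagnostics.* Suppose $t_k$ increases with $k$, and a run also returns all earlier diagnostics with independent noise. Such a run can be imitated by at most $K$ ordinary runs, none of them longer. The lower bound therefore changes by at most a factor $K$.

*Hidden couplings.* The measured state may miss an effect of the early parameters. Suppose $g_i$ differs from $\nabla(p\cdot S_{k_i})$ by at most $\chi$, for some $|p|\le1$. Splitting off this difference in Lemma 1 replaces the right side of (5) by

$$2\delta^2+4\eta|\nabla F|^2+(2r+4)\chi^2 .$$

The gradient error thus degrades continuously with the strength of the coupling.

## IV. Conclusion

We have determined the order of the time needed to tune a staged experiment. Each parameter is paid for at the price of the cheapest diagnostic at or after its own stage. Only $m$ directions are carried on to the next, more expensive diagnostic. The cascaded EA attains this cost without reference runs and without a hand-chosen fitness for the early steps.

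The model describes a single smooth peak and does not cover the search among several peaks or a drifting optimum. Whether the asymptotic gain is reached within a practical number of runs must be tested on an apparatus.

## A. Supplementary

*Proof of Lemma 2:* The use of the spherical Poincaré inequality follows [7]. The cancellation of offsets by random directions is due to Granichin [19] and to Polyak and Tsybakov [6].

Drop the level index. Put $n'=\dim U\le n$, $G=p\cdot S_k$ and $g_U=P_U\nabla G(x)$. For $v\in U$, let $R(v)$ be the remainder of the Taylor expansion of $G(x+v)$ to degree $\ell$. By (A1) and (A2), $|\nabla R(v)|\le L|v|^{\beta-1}$. Equation (3) gives

$$p\cdot Y=g_U\cdot\zeta+\varphi(\zeta)+\frac{\Xi}{h},\qquad \varphi(v)=\frac1h\sum_j\gamma_j\big[R(jhv/\nu)-R(-jhv/\nu)\big],$$

where $\Xi$ collects noise and drift. The function $\varphi$ is odd. On the unit ball of $U$ it satisfies $|\nabla\varphi|\le B$, where $B=ALh^{\beta-1}$. The error $e$ is the sum of three averages over the $T$ mutations.

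1. The terms $n'(g_U\cdot\zeta)\zeta-g_U$ are independent, with mean zero and second moment $(n'-1)|g_U|^2$. Their average has second moment at most $n|g|^2/T$.

2. The terms $n'\varphi(\zeta)\zeta$ are independent. By the divergence theorem their mean is the average of $\nabla\varphi$ over the unit ball, which has norm at most $B$. For $n'\ge2$, the Poincaré inequality gives $\mathbb E\varphi(\zeta)^2\le B^2/(n'-1)\le2B^2/n'$. The last bound also holds for $n'=1$, since $\varphi(0)=0$. The average therefore has second moment at most $B^2(1+2n/T)\le3B^2$.

3. The terms $n'\Xi\zeta/h$ are martingale differences. Indeed, the noise is conditionally centered. The timetable is deterministic, so the drift part of $\Xi$ is a fixed number, and it multiplies the centered vector $\zeta$. That number has modulus at most $A\sigma/2$, and the noise part has variance at most $A^2\sigma^2/2$. Hence $\mathbb E\Xi^2\le A^2\sigma^2$, and the average has second moment at most $A^2n^2\sigma^2/(Th^2)$.

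The inequality $|a+b+c|^2\le3(|a|^2+|b|^2+|c|^2)$ now gives (4). ∎

*Proof of part (b):* We use the classical one-step correction of asymptotic statistics. A final Newton step is also used in [20]. All class parameters are fixed, and all $O$ and $o$ terms are uniform over the class.

First, the Hessian of $F$ is Hölder continuous with exponent $s=\min(1,\beta-2)$ at distances up to one. For $\beta\le3$ this is (A1). For $\beta>3$, take unit vectors $e,v$. The function $t\mapsto v^{\mathsf T}\nabla^2F(x+te)v$ is bounded by $\Lambda$ and lies within $Lt^{\beta-2}$ of its Taylor polynomial of degree $\ell-2$. That polynomial is bounded by $\Lambda+L$ on $[0,1]$, so its coefficients are at most $C_\beta(\Lambda+L)$. The Lipschitz bound follows.

Put $\lambda=\ln(1/\varepsilon)$ and proceed in three steps.

1. Run the EA with target $\lambda\varepsilon$. By Section III(i), this takes time $o(\varepsilon^{-\mu})$ and gives an expected deficit of at most $\lambda\varepsilon$. With probability $1-o(1)$, the result $x$ has deficit at most $\lambda^2\varepsilon$. Then $|x-x^*|$ and $|\nabla F(x)|$ are $O(\lambda\sqrt\varepsilon)$.

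2. Apply Proposition 3 with $\delta^2=\eta=\sqrt\varepsilon$ at $x$ and at the $d$ points displaced from $x$ by $\varepsilon^{1/8}$ along the coordinate axes. This takes time $o(\varepsilon^{-\mu})$. With probability $1-o(1)$, all gradient errors are at most $\lambda\varepsilon^{1/4}$. Difference quotients then give a matrix $\hat H=H+O(\varepsilon^{s/9})$, where $H=-\nabla^2F(x)$.

3. Apply Proposition 3 at $x$ with $\delta^2=\alpha\varepsilon/5$ and $\eta=\sqrt\varepsilon$. This takes time at most $C_\beta Q(\varepsilon)+o(\varepsilon^{-\mu})$. By Markov's inequality, the error $e=\hat g-\nabla F(x)$ satisfies $|e|^2\le\alpha\varepsilon+o(\varepsilon)$ with conditional probability at least $4/5$.

Return $\hat x=x+\hat H^{-1}\hat g$, or $x$ if $\hat H$ is singular. On the events above,

$$\nabla F(x)=H(x^*-x)+O\big((\lambda\sqrt\varepsilon)^{1+s}\big),\qquad\text{so}\qquad \hat x-x^*=H^{-1}e+o(\sqrt\varepsilon).$$

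Consequently

$$F^*-F(\hat x)=\tfrac12e^{\mathsf T}H^{-1}e+o(\varepsilon)\le\tfrac12\varepsilon+o(\varepsilon).$$

These events hold together with probability at least $4/5-o(1)$, which exceeds $3/4$ for small $\varepsilon$. ∎
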